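\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Model}{\mathcal{M}\mathrm{odel}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Psh}{\operatorname{Psh}}
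\newcommand{\coker}{\operatorname{coker}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill$\triangleleft$}

\begin{document}

\title[Loop theories without the Mal'cev condition]{Obstruction theory for loop theories\\ without the Mal'cev condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balderrama's obstruction theories for maps and realizations of loop models, and their extensions by Balderrama--Pstr\k{a}gowski, assume that the theory is Mal'cev. We construct such obstruction theories for all loop theories, with obstruction groups given by derived limits over an ordinary category. We show that loop models are recognized by their images among models of the homotopy $2$-category, and that the homotopy $1$-category does not suffice.
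\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be groups. The components of the space of unbased maps $BG\to BH$ are conjugacy classes of homomorphisms, and its fundamental groups are centralizers. This space is thus computed by algebra, but by algebra which is nonabelian in degree one. The same feature appears in equivariant spaces, and in $\bbE_n$-spaces which are not grouplike. This paper brings such homotopy theories within the scope of the deformation theory of loop theories.

A loop theory $\calP$ is an algebraic theory with tensors by finite wedges of spheres, and a loop model is a model which takes these tensors to cotensors. Building on Pstr\k{a}gowski \cite{Pst} and Hopkins--Lurie \cite{HL}, and on earlier work of Dwyer--Kan--Stover \cite{DKS} and Blanc--Dwyer--Goerss \cite{BDG}, Balderrama proves the following.
\begin{enumerate}
\item A model $X$ is a loop model if and only if its left Kan extension $\tau_!X$ to $\h\calP$ is discrete. Its derived truncations are then its Postnikov truncations \cite[3.2.2, 5.4.1]{Bal}.
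\item Mapping spaces between loop models are limits of towers whose layers are given by Quillen cohomology \cite[5.3.1]{Bal}.
\item The same is true of moduli spaces of loop models \cite[5.5.7]{Bal}.
\end{enumerate}
Throughout, $\calP$ is required to be \emph{Mal'cev}: its objects must carry a cooperation with the formal properties of $xy^{-1}z$. Balderrama and Pstr\k{a}gowski \cite{BP1,BP2} have since extended (2) and (3) to arbitrary models, and to whole categories of models, again for Mal'cev theories. The hypothesis is a strong one, as it forces every component of every value of a model to be an $H$-space \cite{BP1}. It is used, even for finitary theories, to commute geometric realizations with pullbacks \cite[2.1.5]{Bal}.

We remove this hypothesis. Everything that (1) asserts about a loop model remains true as stated, and so does (2) when the target is simple. The converse implication in (1) is false. However, all three statements hold for every loop theory once one works over the fundamental groupoid $X_{\leq 1}$ instead of over $\pi_0X$.

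\subsection{Conventions}\label{ssec:conventions}

Categories are $\infty$-categories, $h$ is the Yoneda embedding, and $\h_n\calC$ is the homotopy $n$-category of $\calC$, with $\h=\h_1$. A map of spaces is \emph{$n$-connected} if its fibers are $(n-1)$-connected. A square is \emph{$n$-Cartesian} if the map from its initial vertex to the pullback is $n$-connected. We write $Y_{\leq n}$ for Postnikov truncation and, for pointed $Y$, write $Y_{>n}$ for the fiber of $Y\to Y_{\leq n}$.

Here a \emph{theory} is any small category $\calP$ with finite coproducts, and a \emph{model} is a presheaf of spaces taking these to products. A theory is a \emph{loop theory} if $F\otimes Q=\colim_FQ$ exists for every $Q\in\calP$ and every finite wedge of spheres $F$, copies of $S^0$ being allowed. A model $X$ is a \emph{loop model} if the maps $X(F\otimes Q)\to X(Q)^F$ are equivalences. These form categories $\Model^\Omega_\calP\subset\Model_\calP$. From now on, $\calP$ is an arbitrary loop theory.

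Write $\calP/X$ for the category of elements of $X$, and $\tau_{n!}$ for left Kan extension along $\calP\to\h_n\calP$, with $\tau_!=\tau_{1!}$. We regard $\tau_{n!}X$ also as a model of $\calP$, so that
\[
(\tau_{(n+1)!}X)(Q)=\colim_{(P,p)\in\calP/X}\Map(Q,P)_{\leq n}.
\]
The components of a homotopy fiber depend only on $1$-types, so $\h(\calP/X)\simeq\h(\calP/X_{\leq1})$. This ordinary category carries the presheaves $\Pi_kX(Q,x)=\pi_k(X(Q),x)$.

For a presheaf $M$ of abelian groups on a category $\calC$, set
\[
\calH^k(\calC;M)=\Map_{\Psh(\calC)}(\ast,K(M,k)).
\]
Its homotopy group $\pi_i$ is the derived limit $H^{k-i}(\calC;M)=\lim^{k-i}M$. If $\calC$ is a discrete theory, such as $\h(\calP/X)$, and $M$ is a model, then this is the Quillen cohomology of the terminal model.

We use three standard facts.
\begin{enumerate}
\item[(a)] Colimits preserve $n$-connected maps. If a map of simplicial spaces is $(c-r)$-connected in each degree $r$, then its realization is $c$-connected \cite[Lemma 2.4]{ERW}.
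\item[(b)] In spaces, colimits are universal and groupoid objects are effective \cite[Section 6.1.3]{HTT}.
\item[(c)] For $k\geq2$, the space of presheaves $G$ on $\calC$ valued in Eilenberg--MacLane spaces of degree $k$, equipped with an isomorphism $\pi_kG\cong M$, is $\calH^{k+1}(\calC;M)$. Sections of $G$ correspond to nullhomotopies of the classifying point \cite[Section 7.2.2]{HTT}, \cite[5.1.1]{Bal}.
\end{enumerate}

\begin{rmk}
The bounded infinitary theories of \cite{Bal} are included. Such a theory is presented by a small category with $\kappa$-small coproducts, and its models are those models in our sense which preserve $\kappa$-small products. They form a full subcategory, and Theorem~\ref{thm:realize} respects it.\tqed
\end{rmk}

\subsection{Outline}

\subsubsection{Derived truncations}(Section~\ref{sec:trunc}).
In place of resolving a model by representables and commuting realizations with pullbacks, we resolve the truncation functors themselves by \v{C}ech nerves. This gives the following.

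\begin{theorem*}[Theorem~\ref{thm:trunc}]
If $X$ is a loop model, then $\tau_{(n+1)!}X\simeq X_{\leq n}$ for all $n\geq0$.\tqed
\end{theorem*}

The idea of building Postnikov functors from mapping space functors by geometric realizations appears in the elementary modifiers of \cite{BP2}, which are defined on spaces whose components are $H$-spaces. We avoid that restriction by working with pointed functors and then integrating over the basepoint.

\subsubsection{Recognizing loop models}(Section~\ref{sec:recognize}).
A \emph{potential $n$-stage} is an $n$-truncated model which takes the pushout squares defining $(F\vee F')\otimes Q$ and $\Sigma F\otimes Q$ to $n$-Cartesian squares (Definition~\ref{def:stage}). For $n=1$, this is a groupoid-valued model of $\h_2\calP$ for which certain comparison functors are full and essentially surjective.

\begin{theorem*}[Theorem~\ref{thm:recognize}]
For a model $X$, the following are equivalent:
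\begin{enumerate}
\item $X$ is a loop model;
\item $\tau_{2!}X$ is a potential $1$-stage;
\item $X_{\leq1}$ is a potential $1$-stage, and $\calP/X\to\h(\calP/X)$ is cofinal.
\end{enumerate}
Moreover, $\tau_{2!}$ is conservative.\tqed
\end{theorem*}

The number $2$ is optimal. Example~\ref{ex:sharp} is a map from a loop model to a model which is not a loop model, inducing an equivalence both on $\tau_!$ and on fundamental groupoids. A related gap between $\h$ and $\h_2$, concerning the detection of equivalences of unbased spaces, was found by Arlin--Christensen \cite{AC}.

\subsubsection{Obstruction theories}(Section~\ref{sec:obstruction}).
Our main results are the following.

\begin{theorem*}[Theorem~\ref{thm:maps}]
Let $A$ be a loop model, $C$ a model, and $\phi\colon\pi_0A\to\pi_0C$ a map. Lifts of $\phi$ to a map $\psi\colon A\to C_{\leq1}$ are the sections of a gerbe on the ordinary category $\h(\calP/A)$. The space of lifts of $\psi$ to $C$ is the limit of a tower with fiber sequences
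\[
\Map^\psi(A,C_{\leq n})\to\Map^\psi(A,C_{\leq n-1})\to\calH^{n+1}(\h(\calP/A);\psi^\ast\Pi_nC),\qquad n\geq2.
\]
If the values of $C$ are simple, then there are such sequences for all $n\geq 1$, starting from $\phi$, with Quillen cohomology over $\h\calP$ as the third term.\tqed
\end{theorem*}

Models of Mal'cev theories are simple, so the last sentence contains the mapping space theorem stated in the introduction of \cite{Bal}.

\begin{theorem*}[Theorem~\ref{thm:realize}]
Let $\Lambda$ be a potential $1$-stage. The space of loop models $X$ equipped with an equivalence $X_{\leq1}\simeq\Lambda$ is the limit of a tower with $\calM_1(\Lambda)\simeq\ast$ and fiber sequences
\[
\calM_n(\Lambda)\to\calM_{n-1}(\Lambda)\to\calH^{n+2}(\h(\calP/\Lambda);\Lambda\langle n\rangle),\qquad n\geq2.
\]
Here $\Lambda\langle n\rangle(Q,x)$ is $\pi_0$ of the fiber of $\Lambda(S^n\otimes Q)\to\Lambda(Q)$ over $x$.\tqed
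\end{theorem*}

The input here is $\Lambda$. The passage from $\pi_0\Lambda$ to $\Lambda$ is a nonabelian problem, which we do not linearize. We also do not treat the square-zero extensions of categories of all models constructed in \cite{BP2}.

\subsection{Examples}\label{ssec:examples}

\subsubsection{Models of any theory}
Given a theory $\calC$, let $\calP\subset\Model_\calC$ consist of the finite coproducts of objects $F\otimes h(C)$, with $F$ a finite product of finite wedges of spheres. Restriction $\Model_\calP\to\Model_\calC$ has the restricted Yoneda embedding as a fully faithful right adjoint. The unit at $F\otimes h(C)$ is the map $X(F\otimes h(C))\to X(h(C))^F$, so $\Model_\calP^\Omega\simeq\Model_\calC$; this is the argument of \cite[3.3.1]{Bal}. Our results therefore apply to unbased spaces, to $G$-spaces, and to algebras in spaces over any operad. No Mal'cev theory presents unbased spaces: a Mal'cev cooperation $P\to P\amalg P\amalg P$ must land in both the first and the third summand, so $P$ is empty.

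\subsubsection{Compact objects}
The compact objects of any compactly generated category $\calC$ form a loop theory $\calP$, and $\calC$ is a full subcategory of $\Model_\calP^\Omega$. In this case our obstruction groups are derived limits over filtered categories. This leads to an unstable and unbased form of Adams' representability theorem (Corollary~\ref{cor:adams}).

\section{Derived truncations}\label{sec:trunc}

In Subsection~\ref{ssec:cech} we describe the colimit of the truncations of an arbitrary diagram of spaces. In Subsection~\ref{ssec:derived} we apply this to models.

\subsection{Colimits of \v{C}ech nerves}\label{ssec:cech}

Fix a diagram of spaces $(Y_i)_{i\in I}$ with colimit $Z$, and a point $z\in Z$. Let $J$ be the category of pairs $(i,y)$ with $y\in Y_i\times_Z\{z\}$. It is weakly contractible by (b). For a functor $\Psi$ from pointed spaces to spaces, set
\[
\tint\Psi=\colim_{(i,y)\in J}\Psi(Y_i,y).
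\]
This preserves colimits in $\Psi$, and maps naturally to $\Psi(Z,z)$. By (b), it is the fiber over $z$ of $\colim_{i}\colim_{y\in Y_i}\Psi(Y_i,y)\to Z$. In particular, for a pointed space $F$,
\[
V(F)=\tint\Map_\ast(F,-)
\]
is the fiber of $\colim_iY_i^F\to Z$ over $z$.

For $n\geq0$, let $C^n_\bullet$ be the colimit over $I$ of the \v{C}ech nerves of the maps $Y_i\to(Y_i)_{\leq n}$. Then
\[
C_0^n=Z,\qquad|C^n_\bullet|=\colim_i\,(Y_i)_{\leq n},
\]
and the fiber over $z$ of the zeroth vertex map $C^n_r\to Z$ is $\int(-)_{>n}^{\times r}$.

Let $G_j$ be the quotient of $\Delta^j$ by its set of vertices. This is a wedge of $j$ circles, and $G_\bullet$ is a cosimplicial pointed space.

\begin{lemma}\label{lem:cech}
\hphantom{x}
\begin{enumerate}
\item For pointed spaces $Y$ there is a natural equivalence
\[
(Y_{>n})^{\times r}\simeq|\Map_\ast((G_\bullet\wedge\cdots\wedge G_\bullet)^{\vee r},Y)|,
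\]
where the right side is the realization of an $(n+1)$-fold simplicial space. Consequently $\int(-)_{>n}^{\times r}\simeq|V((G_\bullet\wedge\cdots\wedge G_\bullet)^{\vee r})|$.
\item Let $C_\bullet$ be $C^n_\bullet$ or a levelwise truncation of it. Suppose that the edges out of the zeroth vertex induce equivalences $C_r\simeq C_1\times_{C_0}\cdots\times_{C_0}C_1$. Then $C_\bullet$ is the \v{C}ech nerve of $C_0\to|C_\bullet|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)~~Realizations commute with finite products, so take $r=1$. The simplicial space $\Map_\ast(G_\bullet,Y)$ is the \v{C}ech nerve of $\ast\to Y$, with realization $Y_{>0}$. For $n>0$, fix the first index $j$. By induction, realizing in the other directions gives $\Map_\ast(G_j,Y)_{>n-1}\simeq\Map_\ast(G_j,Y_{>n})$. Now apply the case $n=0$ to $Y_{>n}$.

(2)~~A \v{C}ech nerve is functorial in all maps of nonempty finite sets, and hence so is $C_\bullet$. The hypothesis therefore holds with any vertex in place of the zeroth. It follows that $C_{[r]}\simeq C_S\times_{C_0}C_{S'}$ whenever $[r]=S\cup S'$ and $S\cap S'$ is a single vertex. So $C_\bullet$ is a groupoid object, and (b) applies.
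\end{proof}

\subsection{Derived truncations of loop models}\label{ssec:derived}

For a model $X$, the map $X\to\tau_{(n+1)!}X$ is $(n+1)$-connected by (a). Hence $(\tau_{(n+1)!}X)_{\leq n}\simeq X_{\leq n}$.

\begin{theorem}\label{thm:trunc}
If $X$ is a loop model, then $\tau_{(n+1)!}X\to X_{\leq n}$ is an equivalence for all $n\geq0$.
\end{theorem}
\begin{proof}
Fix $Q$, and take $I=\calP/X$ and $Y_{(P,p)}=\Map(Q,P)$. Then $Z=X(Q)$ and $\colim_iY_i^F=X(F\otimes Q)$. Thus $V(F)\simeq\Map_\ast(F,Z)$ for every $z$ and every finite wedge $F$ of $(n+1)$-spheres. By Lemma~\ref{lem:cech}(1), the maps $\int(-)^{\times r}_{>n}\to(Z_{>n})^{\times r}$ are equivalences. These are the maps on fibers over $Z$ of the comparison from $C^n_\bullet$ to the \v{C}ech nerve of $Z\to Z_{\leq n}$. So that comparison is an equivalence, and the theorem follows on realizing.
\end{proof}

The same method shows that the spiral square of \cite{Pst} and \cite[3.2.1]{Bal} is Cartesian whenever the group object appearing in it is defined. Write $X_F=X(F\otimes-)$.

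\begin{prop}
Let $X$ be a model for which $X_{G_\bullet}$ is a group object over $X$, with delooping $B_XX_{S^1}=|X_{G_\bullet}|$. Then $B_XX_{S^1}\simeq X\times_{\tau_!X}X$.
\end{prop}
\begin{proof}
Use the same diagram. The hypothesis gives $V(G_j)\simeq V(S^1)^{\times j}$ for all $z$, so that $|V(G_\bullet^{\vee r})|\simeq|V(G_\bullet)|^{\times r}$. By Lemma~\ref{lem:cech}, $C^0_\bullet$ is the \v{C}ech nerve of $X(Q)\to\tau_!X(Q)$. Finally, $C^0_1\simeq\colim_i|Y_i^{G_\bullet}|\simeq|X_{G_\bullet}(Q)|$.
\end{proof}

\section{Recognizing loop models}\label{sec:recognize}

Subsection~\ref{ssec:stages} introduces potential stages and characterizes them by their homotopy groups. Subsection~\ref{ssec:range} proves that they satisfy the spiral exact sequence in a range of degrees. Subsection~\ref{ssec:recognition} deduces the recognition theorem and shows that it is sharp.

\subsection{Potential stages}\label{ssec:stages}

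Let $X$ be a model, let $\Lambda=X_{\leq1}$, and let $q=(Q,x)\in\calP/X$. For a pointed finite wedge of spheres $F$, write $E(F)=E_q(F)$ for the fiber of $X(F\otimes Q)\to X(Q)$ over $x$. It is pointed by the constant element, that is, the pullback of $x$ along $F\otimes Q\to Q$. Homotopy groups of $E(F)$ are always taken at this point. As $E(\ast)\simeq\ast$ and $E(S^0)\simeq X(Q)$, there are natural maps
\[
E(K\wedge F)\to\Map_\ast(K,E(F)),\qquad E(K)\to\Map_\ast(K,X(Q)).
\]
The set $\Lambda\langle k\rangle(q)=\pi_0E_q(S^k)$ depends only on $\Lambda$, and we obtain maps
\[
\theta_k\colon\Lambda\langle k\rangle\to\Pi_kX
\]
of presheaves on $\h(\calP/\Lambda)$.

\begin{defn}\label{def:stage}
A \emph{basic square} in $\calP$ is the tensor of an object $Q$ with the pushout square defining $F\vee F'$ or $\Sigma F$, for pointed finite wedges of spheres $F$ and $F'$. A model is \emph{$n$-exact} if it takes basic squares to $n$-Cartesian squares. Equivalently, all the maps
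\[
E_q(F\vee F')\to E_q(F)\times E_q(F'),\qquad E_q(\Sigma F)\to\Omega E_q(F)
\]
are $n$-connected. For $n\geq1$, a \emph{potential $n$-stage} is an $n$-truncated $n$-exact model.\tqed
\end{defn}

For Mal'cev theories the wedge condition is automatic \cite[3.1.6]{Bal}, and the suspension condition for $F=S^0$ is the definition used in \cite[Section 5.5]{Bal}. Exactness conditions of this kind occur in the work of Raptis \cite{Rap} and Nguyen--Raptis--Schrade \cite{NRS} on higher weak colimits.

\begin{lemma}\label{lem:exact}
If $X$ is $n$-exact, then $X_{\leq n}$ is a potential $n$-stage. If $X_{\leq n}$ is a potential $n$-stage, then $X$ is $(n-1)$-exact. Finally, $X$ is a loop model if and only if $X_{\leq n}$ is a potential $n$-stage for every $n$.
\end{lemma}
\begin{proof}
The map from a square of spaces to its $n$-truncation is $(n+1)$-connected on initial vertices and $n$-connected on pullbacks. This gives the first two claims. So the last condition says that $X$ takes basic squares to Cartesian squares. This holds for loop models. Conversely, it implies that $E(F)\simeq\Map_\ast(F,X(Q))$, as $F$ is built from $S^0$ by suspensions and wedges.
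\end{proof}

\begin{lemma}\label{lem:groups}
Suppose that $X_{\leq m}$ is a potential $m$-stage, where $m\geq1$.
\begin{enumerate}
\item $\pi_iE(\Sigma F)\cong\pi_{i+1}E(F)$ for $0\leq i<m$.
\item $\pi_iE(F\vee F')\cong\pi_iE(F)\times\pi_iE(F')$ for $0\leq i\leq m$.
\item For $1\leq k\leq m+1$ we have $\Lambda\langle k\rangle(q)\cong\pi_{k-1}E(S^1)$, and under this bijection $\theta_k$ is induced by $E(S^1)\to\Omega X(Q)$. For $k\leq m$, the map $\theta_k$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $X(F\otimes Q)\to X(Q)$ has a section through the basepoint, so for $i\geq1$ the group $\pi_iE(F)$ is the kernel of the induced map on $\pi_i$. Hence $\pi_iE(F)$ is unchanged for $0\leq i\leq m$ when $X$ is replaced by $X_{\leq m}$. This proves (1), and (2) for $i=0$. The rest of (2) follows, as (1) gives $\pi_iE(F)\cong\pi_0E(\Sigma^iF)$ for $i\leq m$. Taking $F=S^1$ and $F=S^0$ in this formula gives (3).
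\end{proof}

Suppose that $\Lambda$ is a potential $1$-stage. Then $\pi_0E$ takes wedges to products. Thus $\Lambda\langle k\rangle$ is a presheaf of groups for $k\geq1$, abelian for $k\geq2$. The maps $\theta_k$ and the bijections in (1) are homomorphisms, by naturality in $K$ of $E(K\wedge F)\to\Map_\ast(K,E(F))$.

\begin{lemma}\label{lem:mv}
Let $X$ be an $n$-truncated model, $n\geq1$, such that $\Lambda$ is a potential $1$-stage and $\theta_k$ is bijective for $1\leq k\leq n$. Let $\sigma$ be a square in $\calP$ such that $\Lambda(\sigma)$ and all $\Lambda(S^k\otimes\sigma)$ are $1$-Cartesian. Then $X(\sigma)$ is $n$-Cartesian.
\end{lemma}
\begin{proof}
Let $\sigma$ have initial vertex $A$, middle vertices $B$ and $C$, and final vertex $K$. Consider
\[
c\colon X(K)\to U=X(B)\times_{X(A)}X(C).
\]
It is bijective on $\pi_0$, since $\pi_0U$ depends only on $\Lambda$. Fix $y\in X(K)$ and $1\leq k\leq n$. For each vertex $L$, let $E_L=E_{(L,y|_L)}(S^k)$, and let $D=E_B\times_{E_A}E_C$. There is a surjection
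\[
\pi_0D\to R=\pi_0E_B\times_{\pi_0E_A}\pi_0E_C,
\]
whose fiber over the basepoint is the set of double cosets $N=\pi_1E_B\backslash\pi_1E_A/\pi_1E_C$. We claim that $e\colon\pi_0E_K\to\pi_0D$ has the following properties:
\begin{enumerate}
\item[(i)] its image contains $N$ and surjects onto $R$;
\item[(ii)] it sends only the basepoint to the basepoint.
\end{enumerate}
The sets $\pi_0E_K$, $R$, and $N$ are unchanged when $X$ is replaced by $\Lambda$, as in the proof of Lemma~\ref{lem:groups}. So we may check the claim for $\Lambda$. A fiber of $E_K\to D$ is then a fiber of a map $\Phi'\to\Phi$, where $\Phi'$ is a total fiber of $\Lambda(S^k\otimes\sigma)$ and $\Phi$ is a total fiber of $\Lambda(\sigma)$. Both are connected, so the fiber is nonempty, giving (i). Over the basepoint of $D$, the map $\Phi'\to\Phi$ has a section induced by $S^k\to\ast$. Its fiber is then connected, giving (ii).

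There is similarly a surjective homomorphism
\[
\pi_kU\to R'=\pi_kX(B)\times_{\pi_kX(A)}\pi_kX(C),
\]
whose kernel $N'$ is the cokernel of $\pi_{k+1}X(B)\oplus\pi_{k+1}X(C)\to\pi_{k+1}X(A)$. The maps $E_L\to\Omega^kX(L)$ induce $\pi_0D\to\pi_kU$, whose composite with $e$ is $c_\ast\theta_k$. The induced map $R\to R'$ is given by $\theta_k$, and is bijective. By Lemma~\ref{lem:groups}(1), the induced map $N\to N'$ is given by $\theta_{k+1}$. It is bijective for $k<n$, and surjective for $k=n$, when $N'=0$.

By (i), the image of $c_\ast\colon\pi_kX(K)\to\pi_kU$ is a subgroup which contains $N'$ and surjects onto $R'$. So $c_\ast$ is surjective. Now let $k<n$, and suppose that $c_\ast\theta_k(a)$ is trivial. Then $e(a)$ lies in $N$, and is its basepoint. By (ii), $a$ is trivial. As $\theta_k$ is surjective, $c_\ast$ is injective.
\end{proof}

\begin{cor}\label{cor:theta}
Suppose that $X_{\leq1}$ is a potential $1$-stage. Then $X_{\leq n}$ is a potential $n$-stage if and only if $\theta_k$ is bijective for $2\leq k\leq n$.
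\end{cor}
\begin{proof}
Basic squares are closed under $S^k\otimes-$. Apply Lemmas~\ref{lem:groups} and~\ref{lem:mv}.
\end{proof}

\subsection{The spiral in a range}\label{ssec:range}

Keep $X$, $\Lambda$, and $q=(Q,x)$ as above. We apply Subsection~\ref{ssec:cech} to the diagram indexed by $I=\calP/X$ and given by
\[
Y_i=\Map_{\calP/\Lambda}(q,i).
\]
For $i=(P,p)$, this is the fiber of $\Map(Q,P)\to\Lambda(Q)$ over $x$. By (b), $\colim_iY_i^F$ is the fiber of $X(F\otimes Q)\to\Lambda(Q)^F$ over the constant map. Thus $Z=X(Q)_{>1}$, which we point by $z=x$, and $V(F)$ is the fiber of $E(F)\to\Map_\ast(F,\Lambda(Q))$. Set
\[
T_1=\colim_i\pi_0Y_i=|C^0_\bullet|,\qquad T_2=\colim_i\,(Y_i)_{\leq1}=|C^1_\bullet|.
\]
Regarding $X$ as a presheaf on $\calP/\Lambda$, these are the values at $q$ of its left Kan extensions to $\h(\calP/\Lambda)$ and to $\h_2(\calP/\Lambda)$. As $\pi_0Y_i=\Hom_{\h I}(q,i)$, the functor $I\to\h I$ is cofinal exactly when $T_1$ is contractible for all $q$ \cite[4.1.3.1]{HTT}. As $\Lambda(Q)$ is $1$-truncated, $(Y_i)_{\leq1}$ is the fiber of $\Map(Q,P)_{\leq1}\to\Lambda(Q)$. Hence $T_2$ is the fiber of $\tau_{2!}X(Q)\to\Lambda(Q)$.

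\begin{prop}\label{prop:range}
Suppose that $X_{\leq m}$ is a potential $m$-stage, where $m\geq1$.
\begin{enumerate}
\item The map $T_2\to T_1$ is $(m+2)$-connected.
\item The space $T_1$ is $m$-connected, and $\pi_{m+1}T_1\cong\coker\theta_{m+1}$.
\item There is a surjection $\pi_{m+2}T_1\to\ker\theta_{m+1}$, natural in $X$ and $q$. It is an isomorphism if $X$ is $(m+1)$-truncated.
\end{enumerate}
\end{prop}
\begin{proof}
We first approximate $V$ by a representable functor. Let $G$ be a finite wedge of circles. By Lemma~\ref{lem:groups}, the map $\pi_0E(G)\to\Map_\ast(G,\Lambda(Q))$ is a bijection of sets, so $V(G)=E(G)_{>0}$. Also $V(\Sigma G)=E(\Sigma G)$, since $\Sigma G$ is simply connected.

By Lemma~\ref{lem:groups}(2), the simplicial space $\Gamma_\bullet=V(G_\bullet)_{\leq m}$ satisfies the Segal condition. As $\Gamma_0=\ast$ and $\Gamma_1$ is connected, it is a group object. Its realization $W$ is simply connected and $(m+1)$-truncated, with $\Omega W\simeq V(S^1)_{\leq m}$. The map
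\[
\tint(-)_{>0}=|V(G_\bullet)|\to W
\]
gives compatible pointed maps $(Y_i,y)_{>0}\to W$. So there is a natural map $\int\Psi\to\Psi(W)$ for every $\Psi$ which depends only on the component of the basepoint.

The resulting map $V(G_\bullet)\to\Map_\ast(G_\bullet,W)$ has $m$-truncated target, and so factors through a map of group objects $\Gamma_\bullet\to\Map_\ast(G_\bullet,W)$. The map $|V(G_\bullet)|\to W$ is an $(m+1)$-truncation by (a), so this map of group objects is an equivalence on realizations, and hence levelwise. Therefore
\begin{equation}\label{eq:circles}
V(G)\to\Map_\ast(G,W)\quad\text{is $(m+1)$-connected.}
\end{equation}
By Lemma~\ref{lem:exact}, $X$ is $(m-1)$-exact, so $V(\Sigma G)\to\Omega V(G)$ is $(m-1)$-connected. Therefore
\begin{equation}\label{eq:spheres}
V(\Sigma G)\to\Map_\ast(\Sigma G,W)\quad\text{is $(m-1)$-connected.}
\end{equation}
Insert these estimates into Lemma~\ref{lem:cech}(1), for $n=0$ and $n=1$ respectively. Terms in which some simplicial index is zero are contractible. So by (a), each simplicial direction raises the connectivity by one. We find that
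\begin{align}
\tint(-)_{>0}^{\times r}&\to W^{\times r}\quad\text{is $(m+2)$-connected,}\label{eq:zero}\\
\tint(-)_{>1}^{\times r}&\to W^{\times r}\quad\text{is $(m+1)$-connected.}\label{eq:one}
\end{align}

(1)~~By \eqref{eq:zero} and \eqref{eq:one}, the map $\int(-)_{>1}^{\times r}\to\int(-)_{>0}^{\times r}$ is $(m+1)$-connected. It is the map on fibers of $C^1_r\to C^0_r$ over the connected space $Z$. So $C^1_r\to C^0_r$ is $(m+1)$-connected. It is an equivalence for $r=0$, and (a) gives the claim.

(2,3)~~Let $C_\bullet=(C^0_\bullet)_{\leq m+1}$. The map $C^0_r\to Z$ has a section, so taking its fiber commutes with truncation. By \eqref{eq:zero}, the fiber of $C_r\to C_0$ is $W^{\times r}$, with projections induced by the edges out of the zeroth vertex. Lemma~\ref{lem:cech}(2) now gives a fiber sequence
\[
W\to Z_{\leq m+1}\to|C_\bullet|
\]
of connected spaces, whose first map is induced by the maps $(Y_i,y)_{>0}\to Z$. By Lemma~\ref{lem:groups}(3), this map is $\theta_k$ on $\pi_k$ for $2\leq k\leq m+1$, and is bijective for $k\leq m$. Hence $|C_\bullet|$ is $m$-connected, with
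\[
\pi_{m+1}|C_\bullet|\cong\coker\theta_{m+1},\qquad\pi_{m+2}|C_\bullet|\cong\ker\theta_{m+1}.
\]
The map $C^0_\bullet\to C_\bullet$ is levelwise $(m+2)$-connected, so $T_1\to|C_\bullet|$ is $(m+2)$-connected. If $X$ is $(m+1)$-truncated, then $C^0_0\simeq C_0$, and $T_1\to|C_\bullet|$ is $(m+3)$-connected by (a). Every construction used is natural in $X$ and $q$.
\end{proof}

\subsection{The recognition theorem}\label{ssec:recognition}

We need one general property of Kan extension to a homotopy category. Homology below is integral, and is taken objectwise.

\begin{lemma}\label{lem:nakayama}
Let $\calD$ be a small category, and write $t\colon\calD\to\h\calD$. If $X\to Y$ is an $n$-connected map in $\Psh(\calD)$, then $t_!X\to t_!Y$ is $n$-connected, and the unit induces an isomorphism $H_{n+1}(Y,X)\cong H_{n+1}(t_!Y,t_!X)$.
\end{lemma}
\begin{proof}
The first claim follows from (a). The relative chains of $(Y,X)$ form a presheaf $K$ of complexes with homology in degrees $\geq n+1$, and those of $(t_!Y,t_!X)$ form $t_!K$. For a presheaf $M$ of abelian groups on $\h\calD$,
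\[
\Hom(H_{n+1}t_!K,M)\simeq\Map(t_!K,M[n+1])\simeq\Map(K,t^\ast M[n+1])\simeq\Hom(H_{n+1}K,t^\ast M).
\]
The second claim follows, as $t^\ast$ is an equivalence on presheaves of abelian groups.
\end{proof}

\begin{theorem}\label{thm:recognize}
For a model $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a loop model;
\item $\tau_{2!}X$ is a potential $1$-stage;
\item $X_{\leq1}$ is a potential $1$-stage, and $\calP/X\to\h(\calP/X)$ is cofinal.
\end{enumerate}
Moreover, $\tau_{2!}\colon\Model_\calP\to\Model_{\h_2\calP}$ is conservative.
\end{theorem}
\begin{proof}
Assume (1). Then (2) follows from Theorem~\ref{thm:trunc} and Lemma~\ref{lem:exact}. Proposition~\ref{prop:range}(2) applies for every $m$, so each $T_1$ is contractible, giving (3).

Assume (2) or (3). In either case $X_{\leq1}$ is a potential $1$-stage. Under (2) each $T_2$ is contractible, and under (3) each $T_1$ is. Suppose inductively that $X_{\leq m}$ is a potential $m$-stage. In either case $\pi_{m+1}T_1=\pi_{m+2}T_1=0$, by Proposition~\ref{prop:range}(1). So $\theta_{m+1}$ is bijective by the rest of that proposition, and $X_{\leq m+1}$ is a potential $(m+1)$-stage by Corollary~\ref{cor:theta}. Now (1) follows from Lemma~\ref{lem:exact}.

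Finally, let $f\colon X\to Y$ be inverted by $\tau_{2!}$. Then $f$ identifies $X_{\leq1}$ with $\Lambda=Y_{\leq1}$, so it is a map of simply connected presheaves on $\calD=\calP/\Lambda$. Its Kan extension to $\h_2\calD$ is an equivalence, by the description of $T_2$. Hence so is $t_!f$. By Lemma~\ref{lem:nakayama}, the Hurewicz theorem, and induction, $f$ is $n$-connected for all $n$.
\end{proof}

For the next two examples, let $\calP$ be the loop theory of unbased spaces from Subsection~\ref{ssec:examples}. It consists of the finite disjoint unions of finite products of connected finite wedges of spheres. Its models are the presheaves on its connected objects, and likewise for each $\h_n\calP$. We identify a space $K$ with the constant presheaf $K\otimes h(\ast)$. Each $\tau_{n!}$ preserves constant presheaves, since the point is terminal.

\begin{ex}\label{ex:sharp}
No condition on $\tau_!X$ and $X_{\leq1}$ characterizes loop models. Attach a $3$-cell to $S^1\vee S^2$ along $2u-1\in\bbZ[u^{\pm1}]=\pi_2(S^1\vee S^2)$, and call the result $N$. This is a classical space \cite[Example 4.35]{Hat}, with $N_{\leq1}\simeq S^1$, with $N/S^1\simeq\ast$, and with $\pi_2N\cong\bbZ[\frac12]$. Using the inclusion of constant maps $S^1\to h(S^1)$, form
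\[
X=h(S^1)\amalg_{S^1}N.
\]
For connected $Q$, the space $X(Q)$ is obtained from $\Map(Q,S^1)\simeq H^1(Q)\times S^1$ by replacing the null component with $N$. So $h(S^1)\to X$ is an equivalence on $1$-truncations. It is also inverted by $\tau_!$, as
\[
\tau_!X(Q)=H^1(Q)\amalg_{S^1}N\simeq H^1(Q)\vee N/S^1\simeq H^1(Q).
\]
But $X$ is not a loop model, since $\theta_2$ at $Q=\ast$ is the map $0\to\bbZ[\frac12]$. In particular $\tau_!$ is not conservative, so both \cite[3.2.2]{Bal} and \cite[5.4.2]{Bal} fail for this theory.\tqed
\end{ex}

\begin{ex}
Exactness cannot be dropped from Theorem~\ref{thm:recognize}(2). Let $X=h(S^1)\vee h(S^1)$. Then $\tau_!X$ is a wedge of sets, and $\tau_{n!}X\simeq X$ is $1$-truncated for $n\geq2$. So $X$ satisfies the conclusion of Theorem~\ref{thm:trunc} for every $n$. However, $X(S^1)\to X(\ast)^{S^1}$ misses the product of the two generators of $\pi_1(S^1\vee S^1)$.\tqed
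\end{ex}

\section{Obstruction theories}\label{sec:obstruction}

We treat mapping spaces in Subsection~\ref{ssec:maps} and realizations in Subsection~\ref{ssec:realize}. Subsection~\ref{ssec:adams} gives a case in which the obstruction groups vanish.

\subsection{Mapping spaces}\label{ssec:maps}

A superscript on $\Map$ denotes the space of lifts of the indicated map. A \emph{gerbe} on a category is a presheaf of connected groupoids. A space is \emph{simple} if, at every basepoint, $\pi_1$ acts trivially on $\pi_n$ for all $n\geq1$.

\begin{theorem}\label{thm:maps}
Fix a loop model $A$, a model $C$, and a map $\phi\colon\pi_0A\to\pi_0C$. Then $\Map^\phi(A,C)\simeq\lim_n\Map^\phi(A,C_{\leq n})$, with $\Map^\phi(A,C_{\leq0})\simeq\ast$, and the following hold.
\begin{enumerate}
\item $\Map^\phi(A,C_{\leq1})$ is the groupoid of sections of a gerbe on $\h(\calP/A)$, whose value at $(Q,x)$ is the component $\phi(x)$ of $C(Q)_{\leq1}$.
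\item For $\psi\in\Map^\phi(A,C_{\leq1})$ and $n\geq2$, there is a fiber sequence
\[
\Map^\psi(A,C_{\leq n})\to\Map^\psi(A,C_{\leq n-1})\to\calH^{n+1}(\h(\calP/A);\psi^\ast\Pi_nC).
\]
\item If each $C(Q)$ is simple, then for $n\geq1$ there is a fiber sequence
\[
\Map^\phi(A,C_{\leq n})\to\Map^\phi(A,C_{\leq n-1})\to\Map_{\Model_{\h\calP}/\pi_0C}(\pi_0A,B^{n+1}_{\pi_0C}\Pi_nC).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is the convergence of Postnikov towers of presheaves.

(1)~~Let $\calG$ be the gerbe on $\calP/A$ corresponding to $A\times_{\pi_0C}C_{\leq1}\to A$. Its space of sections is $\Map^\phi(A,C_{\leq1})$. By Theorem~\ref{thm:recognize}(3), it suffices to show that $\calG$ factors through $\h(\calP/A)$. Now $\calG$ is a pseudofunctor on the $2$-category $\h_2(\calP/A)$, and it factors as required if parallel $2$-cells have equal images. So we must show that each loop $\gamma$ in a mapping space $\Map_{\calP/A}((Q,x),(P,a))$ induces the identity natural transformation.

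Such a loop consists of a map $g\colon S^1\otimes Q\to P$ and a path in $A(Q)^{S^1}$ from the image of $g^\ast a$ to the constant loop at $x$. As $A$ is a loop model, $g^\ast a$ lies in the component of a constant element of $A(S^1\otimes Q)$. Let $c\in C(P)$ lie in the component $\phi(a)$. By naturality of $\phi$, the point $g^\ast c$ lies in the component of a constant element of $C(S^1\otimes Q)$. The corresponding loop in $C(Q)$ is therefore freely nullhomotopic, and hence trivial. This loop is the value at $c$ of the natural transformation induced by $\gamma$.

(2)~~For an object $C$ of any $\infty$-topos and $n\geq2$, the map $C_{\leq n}\to C_{\leq n-1}$ is pulled back from the zero section of the Eilenberg--MacLane object $B^{n+1}_{C_{\leq1}}\Pi_nC$ over $C_{\leq1}$ \cite[5.1.2]{Bal}. Mapping $A$ into this square over $C_{\leq1}$ gives a fiber sequence with third term $\calH^{n+1}(\calP/A;\psi^\ast\Pi_nC)$. Apply Theorem~\ref{thm:recognize}(3).

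(3)~~By simplicity, the group $\pi_n(C(Q),c)$ is abelian, and depends up to canonical isomorphism only on the component of $c$. So $\Pi_nC$ is pulled back from $\pi_0C$ for all $n\geq1$. In this case \cite[5.1.2]{Bal} gives the same square for all $n\geq1$, with $B^{n+1}_{\pi_0C}\Pi_nC$ in its corner. That presheaf is restricted from a model of $\h\calP$. We conclude by adjunction, as $\tau_!A\simeq\pi_0A$ by Theorem~\ref{thm:trunc}.
\end{proof}

\begin{rmk}
There is a version for maps under a loop model $R$ and over a loop model $S$. The slice $\calP/S$ is a loop theory, with tensors computed in $\calP$, and a loop model over $S$ is a loop model of $\calP/S$. Apply (1) and (2) over this theory to both $A$ and $R$, and take the fiber of the restriction map between the two towers. The obstruction groups are the cohomology groups of $\h(\calP/A)$ relative to $\h(\calP/R)$, with coefficients in the homotopy groups of the fibers of $C\to S$. In this form, the surjectivity of $\pi_0R\to\pi_0S$ assumed in \cite[5.3.1]{Bal} is not needed.\tqed
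\end{rmk}

\subsection{Realizations}\label{ssec:realize}

Fix a potential $1$-stage $\Lambda$. Let $\calM_n(\Lambda)$ be the space of potential $n$-stages $X$ equipped with an equivalence $X_{\leq1}\simeq\Lambda$. Define $\calM_\infty(\Lambda)$ in the same way using loop models.

\begin{theorem}\label{thm:realize}
We have $\calM_1(\Lambda)\simeq\ast$ and $\calM_\infty(\Lambda)\simeq\lim_n\calM_n(\Lambda)$. For $n\geq2$, the space $\calM_n(\Lambda)$ is the fiber over zero of a map
\[
o\colon\calM_{n-1}(\Lambda)\to\calH^{n+2}(\h(\calP/\Lambda);\Lambda\langle n\rangle).
\]
If $\calP$ has $\kappa$-small coproducts and $\Lambda$ takes them to products, then so does every point of $\calM_n(\Lambda)$, for $n\leq\infty$.
\end{theorem}
\begin{proof}
The first sentence follows from Lemma~\ref{lem:exact}, since presheaves are equivalent to their Postnikov towers. For the rest, regard presheaves over $\Lambda$ as presheaves on $\calP/\Lambda$, and write $t\colon\calP/\Lambda\to\h(\calP/\Lambda)$.

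Let $Y\in\calM_{n-1}(\Lambda)$. As $\Pi_nY=0$, Proposition~\ref{prop:range} with $m=n-1$ shows that $t_!Y$ is $n$-connected, and that $\pi_{n+1}t_!Y\cong\Lambda\langle n\rangle$ naturally in $Y$. Let $o(Y)$ be the point classifying
\[
K(Y)=(t_!Y)_{\leq n+1}
\]
under (c). The fiber $\calN$ of $o$ is the space of pairs $(Y,s)$ with $s\colon\ast\to K(Y)$ a section. We construct inverse maps between $\calM_n(\Lambda)$ and $\calN$.

First let $X$ be any $n$-truncated model with $X_{\leq n-1}\simeq Y$. Then $t_!X$ is simply connected by Proposition~\ref{prop:range}(2). Lemma~\ref{lem:nakayama} and the relative Hurewicz theorem show that the unit induces an isomorphism
\begin{equation}\label{eq:relative}
\pi_{n+1}(Y,X)\cong\pi_{n+1}(t_!Y,t_!X).
\end{equation}

If $X\in\calM_n(\Lambda)$, then $t_!X$ is $(n+1)$-connected, by Proposition~\ref{prop:range}(2) with $m=n$. Truncating $t_!X\to t_!Y$ thus gives a section $s_X$ of $K(Y)$. This defines $\calM_n(\Lambda)\to\calN$.

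Conversely, given $(Y,s)$, pull back $s$ along the unit to form
\[
X=X_s=Y\times_{t^\ast K(Y)}\ast.
\]
The fibers of $X\to Y$ are Eilenberg--MacLane spaces of degree $n$, with homotopy presheaf $\Lambda\langle n\rangle$. So $X$ is $n$-truncated and $X_{\leq n-1}\simeq Y$. Since $S^n\otimes-$ preserves coproducts, $\Lambda\langle n\rangle$ takes finite coproducts to products. So does $Y$, and hence so does $X$, by comparing fibers. Thus $X$ is a model. The same argument applies to $\kappa$-small coproducts, and gives the last sentence of the theorem by induction once the rest is proved.

We check that $X\in\calM_n(\Lambda)$. The square defining $X$ is adjoint to a map of pairs $(t_!Y,t_!X)\to(K(Y),\ast)$. As that square is Cartesian, the composite
\begin{equation}\label{eq:composite}
\pi_{n+1}(Y,X)\to\pi_{n+1}(t_!Y,t_!X)\to\pi_{n+1}K(Y)
\end{equation}
is an isomorphism. By \eqref{eq:relative}, so is its second map. As $\pi_{n+1}t_!Y\cong\pi_{n+1}K(Y)$, the map $\beta$ in the exact sequence
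\[
\pi_{n+1}t_!X\xrightarrow{\alpha}\pi_{n+1}t_!Y\xrightarrow{\beta}\pi_{n+1}(t_!Y,t_!X)\to\pi_nt_!X\to0
\]
is then an isomorphism. Hence $\alpha=0$ and $\pi_nt_!X=0$. Now apply Proposition~\ref{prop:range} with $m=n-1$ to $X\to Y$. It identifies $\alpha$ with the inclusion $\ker\theta_n\subset\Lambda\langle n\rangle$, and $\pi_nt_!X$ with $\coker\theta_n$. So $\theta_n$ is bijective, and $X$ is a potential $n$-stage by Corollary~\ref{cor:theta}. This defines $\calN\to\calM_n(\Lambda)$.

Truncating the above map of pairs gives a natural homotopy $s_{X_s}\simeq s$. In the other direction, for $X\in\calM_n(\Lambda)$ the unit gives a natural map $X\to X_{s_X}$ over $Y$. On the only homotopy group of the fibers, it induces the composite \eqref{eq:composite}. This is an isomorphism, by \eqref{eq:relative} and because $t_!X$ is $(n+1)$-connected. So the two maps are inverse.
\end{proof}

Thus $Y\in\calM_{n-1}(\Lambda)$ lifts to a potential $n$-stage exactly when a class in $H^{n+2}(\h(\calP/\Lambda);\Lambda\langle n\rangle)$ vanishes. The components of its space of lifts then form a torsor for $H^{n+1}(\h(\calP/\Lambda);\Lambda\langle n\rangle)$.

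\subsection{Representability}\label{ssec:adams}

Adams \cite{Ada} represented group-valued half-exact functors defined only on finite pointed connected complexes. The higher Brown representability theorems of \cite{NRS} need no basepoints, but concern functors defined on all objects. The following needs only compact objects, and neither basepoints nor group structures.

\begin{cor}\label{cor:adams}
Let $\calC$ be a compactly generated category, let $\calP$ be its category of compact objects, and let $n\geq1$. Let $Y$ be an $n$-truncated model of $\calP$ which takes all pushouts to $n$-Cartesian squares. If a skeleton of $\h(\calP/Y)$ has at most $\aleph_{n+1}$ morphisms, then $Y\simeq\Map(-,X)_{\leq n}$ for some $X\in\calC$. If it has at most $\aleph_n$ morphisms, then $X$ is unique up to equivalence.
\end{cor}
\begin{proof}
Let $\Lambda=Y_{\leq1}$, so that $Y\in\calM_n(\Lambda)$. The category $\h(\calP/Y)\simeq\h(\calP/\Lambda)$ has finite coproducts. A parallel pair $(Q,x)\rightrightarrows(P,p)$ determines a point of $Y(P)\times_{Y(Q\amalg Q)}Y(Q)$. This lifts to $Y(P\amalg_{Q\amalg Q}Q)$, and the lift coequalizes the pair. So the category is filtered.

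A filtered category with at most $\aleph_d$ morphisms receives a cofinal functor from a directed set of cardinality at most $\aleph_d$, by the construction in \cite[I.8.1.6]{SGA}. Over such a set, $\lim^s$ vanishes for $s\geq d+2$ \cite{Gob}. The obstructions to lifting $Y$ lie in degrees $s\geq n+3$. So for $d=n+1$, Theorem~\ref{thm:realize} gives a loop model $X$ with $X_{\leq n}\simeq Y$.

The model $\Lambda$ takes all pushouts to $1$-Cartesian squares, and pushouts are closed under $S^k\otimes-$. By Lemma~\ref{lem:mv}, each $X_{\leq k}$ takes pushouts to $k$-Cartesian squares. Thus $X$ takes finite colimits to limits, and so lies in $\operatorname{Ind}(\calP)\simeq\calC$.

If $d=n$, then the cohomology also vanishes in degree $n+2$. So the maps $\calM_k(\Lambda)\to\calM_{k-1}(\Lambda)$ have connected fibers for $k>n$. The fiber of $\calM_\infty(\Lambda)\to\calM_n(\Lambda)$ over $Y$ is then the limit of a tower of connected spaces and $\pi_1$-surjections, and is connected.
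\end{proof}

\end{document}
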